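# A short proof of Landsberg's theorem on Hadamard inverses of orthogonal matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Replace every entry of an orthogonal matrix by its reciprocal. A theorem of Landsberg, conjectured by Kontsevich, says that the resulting matrix cannot have rank three. We prove this with one application of Parseval's identity. The proof uses no incidence theorem, has no separate cases, and is valid over every field.

## §1. Definitions and Statements

**Definition 1.1.** Let $K$ be a field. A square matrix $A$ over $K$ is *orthogonal* if ${}^t\!AA=Id$. When all the entries $a^i_j$ of a matrix are nonzero, the matrix with entries $1/a^i_j$ is its *Hadamard inverse*.

For $K=\mathbb R$ and $K=\mathbb C$, the following is Kontsevich's conjecture of 1988 and the main result of [L].

**Theorem 1.2.** *Over any field, an orthogonal matrix with nonzero entries cannot have a Hadamard inverse of rank three.*

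The whole proof is in §2, which depends on nothing else in this note. The other sections recover the companion statements of [L]. The first of these concerns rank two, which does occur.

**Theorem 1.3** (Kontsevich, Landsberg). *Let $K=\mathbb R$ or $\mathbb C$ and $m\geq 2$. The matrices in $O(m,K)$ with nonzero entries whose Hadamard inverse has rank two form a set of dimension $2m-3$.*

To state (1.2) geometrically we need some terminology.

**Definitions 1.4.** Let $K=\mathbb R$ or $\mathbb C$, let $n\geq1$, and let $Q$ be a nondegenerate quadratic form on $K^{n+1}$. A set of $n+1$ points of $\mathbb P^n$ is *$Q$-apolar* if it is represented by a $Q$-orthogonal basis. Given points $z_0,\dots,z_n$ spanning $\mathbb P^n$, choose coordinates in which they are the coordinate points. The coordinate hyperplanes are the *faces* of $\{z_i\}$, and
$$\phi([x^0,\dots,x^n])=[1/x^0,\dots,1/x^n]$$
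is its *Cremona transform*. A *rational normal curve* is the image of a map $[f_0,\dots,f_n]:\mathbb P^1\to\mathbb P^n$, where the $f_i$ are a basis of the binary forms of degree $n$.

**Theorem 1.5** ([L], 1.8). *Let $\{z_0,\dots,z_n\}$ and $\{p_0,\dots,p_n\}$ be $Q$-apolar, with no $p_j$ on a face of $\{z_i\}$. Then the following are equivalent:*

(a) *the span of the $\phi(p_j)$ has dimension at most two;*

(b) *the span of the $\phi(p_j)$ is a line;*

(c) *some rational normal curve contains all the $z_i$ and $p_j$.*

The condition on faces is the geometric form of the condition that the entries be nonzero, and is implicit in [L]. The other versions of [L, 1.8] are treated in §4.

*Proof that (1.2) implies (1.5).* Take the $z_i$ as coordinate points, and let the columns of $P=(p^i_j)$ represent the $p_j$. The columns of the Hadamard inverse $B$ of $P$ represent the $\phi(p_j)$. The matrices $Q$ and ${}^t\!PQP$ are diagonal and invertible, so $P$ becomes orthogonal when its rows and columns are multiplied by suitable nonzero complex numbers. This does not change the rank of $B$, which is therefore not three. Nor is it one, since the $p_j$ are distinct. Thus (a) and (b) are equivalent.

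If (b) holds, write $1/p^i_j=\ell_i(y_j)$, with $y_j\in K^2$ and $\ell_i$ linear forms on $K^2$. No two $\ell_i$ are proportional, because $P$ is invertible. The forms $f_i=\prod_{k\neq i}\ell_k$ map the zero of $\ell_i$ to $z_i$, so they are independent, and they map $[y_j]$ to $p_j$. This gives (c).

Conversely, suppose a rational normal curve $[f_0,\dots,f_n]$ passes through each $z_i$, at the zero of a linear form $\ell_i$. Then $f_i=a_i\prod_{k\neq i}\ell_k$ with $a_i\ne0$. Off the faces, $\phi$ carries the curve into the line $[\ell_0/a_0,\dots,\ell_n/a_n]$. So (c) implies (a). ∎

**Relation to Landsberg's proof 1.6.** The only earlier proof known to us is that of [L, §2]; we refer to the arXiv version. It assumes that the $\phi(p_j)$ span a plane, picks a line through two of them, and divides into cases according to how many of them lie on that line.

If there are only two, a short independence argument finishes the proof. Over $\mathbb R$ such a line exists by the Sylvester–Gallai theorem, but over $\mathbb C$ it need not. For a line with three points, [L] gives a second argument, by elimination among linear relations, without checking that the final relation is nontrivial. For lines with more points it states that the method extends. (That last case can be avoided by Hirzebruch's inequality [H], which rests on the Miyaoka–Yau inequality for complex surfaces.)

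Our starting point, the one-line observation (2.2), is Landsberg's [L, (2.2)]. The new step is (2.3). It holds however many points are collinear, and it replaces both the Sylvester–Gallai theorem and all the cases above.

## §2. Proof of 1.2

Multiply vectors in $K^{n+1}$ coordinate by coordinate, and let $\sigma(x)$ be the sum of the coordinates of $x$. Let $p_0,\dots,p_n$ be the columns of the orthogonal matrix. They are an orthonormal basis for the bilinear form $\sigma(xy)$, so for all $x,y$,
$$
x=\sum_{l=0}^n\sigma(xp_l)\,p_l,\qquad
\sigma(xy)=\sum_{l=0}^n\sigma(xp_l)\,\sigma(yp_l). \tag{2.1}
$$

Suppose the vectors $q_j=1/p_j$ span a space $W$ of dimension three. No two of them are proportional, since no two $p_j$ are. So for $j\geq1$ the space $L_j=\operatorname{Span}\{q_0,q_j\}$ has dimension two. For $j,l\geq 1$ we have
$$
L_j\neq L_l\quad\Longrightarrow\quad \sigma(u\,p_0p_jp_l)=0\ \text{ for all }u\in W. \tag{2.2}
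$$
Indeed, $q_0,q_j,q_l$ then span $W$, and for these three values of $u$ the expression is $\sigma(p_jp_l)$, $\sigma(p_0p_l)$, $\sigma(p_0p_j)$, each of which is zero.

As $\dim W=3$, we can choose $w\neq0$ in $W$ such that the numbers $c_k=\sigma(w\,p_0^2\,p_k)$ satisfy the two linear conditions $c_0=c_1=0$.

We claim that if $j,k\geq 1$, $L_j\neq L_k$ and $c_j=0$, then $c_k=0$. Since $p_jq_j=(1,\dots,1)$, (2.1) gives
$$
c_k=\sigma\big((w\,p_0p_j)(q_j\,p_0p_k)\big)
=\sum_{l=0}^n\sigma(w\,p_0p_jp_l)\;\sigma(q_j\,p_0p_kp_l). \tag{2.3}
$$
For $l=0$ the first factor is $c_j=0$. For $l\geq1$ the space $L_l$ differs from $L_j$ or from $L_k$, so one of the two factors vanishes by (2.2). This proves the claim.

The $L_j$ span $W$, so some $L_r$ differs from $L_1$, and the claim gives $c_r=0$. Every $L_k$ differs from $L_1$ or from $L_r$, so the claim now shows that all the $c_k$ vanish. By (2.1), $w\,p_0^2=\sum_kc_kp_k=0$. As $p_0$ has no zero coordinate, $w=0$, a contradiction. ∎

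## §3. Cauchy matrices and the proof of (1.3)

We carry out the parameter count of [L, §3] using partial fractions in place of the lemma on rational normal curves quoted there. The description of orthogonal matrices of Cauchy type by the zeros of the function $f$ below is known; see [F]. We keep the notation $\sigma$, $p_j$, $q_j$, put $m=n+1$, and identify a scalar $t$ with the vector $(t,\dots,t)$.

*Proof of (1.3).* Consider pairs $(p,W)$, where $p\in K^{n+1}$ has nonzero coordinates, $\sigma(p^2)=1$, and $W$ is a two-dimensional subspace containing $1/p$. These pairs form a smooth variety of dimension $n+(n-1)=2m-3$. An orthogonal matrix with Hadamard inverse of rank two determines the pair $(p_0,\operatorname{Span}\{q_j\})$. It suffices to show that this algebraic map has finite fibers and that its image is open and nonempty.

Given a pair, write $W=\operatorname{Span}\{1/p,\,x/p\}$. The vector $x$ is unique up to $x\mapsto ax+b$ with $a\neq0$. Put
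$$
f(t)=\sum_i\frac{(p^i)^2}{x^i-t},\qquad g(t)=f(t)\prod_i(x^i-t). \tag{3.1}
$$
Since $\sigma(p^2)=1$, the polynomial $g$ has degree exactly $n$. Call the pair *good* if the $x^i$ are distinct and $g$ has no multiple root. This is an open condition, independent of the choice of $x$. For a good pair $g(x^i)\neq0$, so the roots of $g$ are simple zeros of $f$.

If $p,x$ are real and the $x^i$ are distinct, then $f'>0$ and $f$ has a zero between any two consecutive poles. So good pairs exist, and over $\mathbb R$ all $n$ roots of $g$ are real.

Suppose $(p,W)$ comes from a matrix. No two rows of its Hadamard inverse are proportional, so the $x^i$ are distinct. No two columns are proportional either, so
$$
p_0=p,\qquad p_j=\frac{s_j\,p}{x-t_j}\quad(1\leq j\leq n), \tag{3.2}
$$
where the $s_j$ are nonzero and the $t_j$ are distinct from each other and from the $x^i$. For any vectors of the form (3.2) and distinct $j,k\geq1$,
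$$
\sigma(p_0p_j)=s_jf(t_j),\qquad
\sigma(p_jp_k)=s_js_k\frac{f(t_j)-f(t_k)}{t_j-t_k},\qquad
\sigma(p_j^2)=s_j^2f'(t_j).
$$
Hence these vectors are orthonormal exactly when $t_1,\dots,t_n$ are the roots of $g$ and $s_j^2f'(t_j)=1$ for all $j$. Their reciprocals span $W$. Thus each good pair comes from exactly $2^n\,n!$ matrices, and the other pairs come from none. ∎

## §4. Some remarks on the other geometric versions

Let the $z_i$ be the coordinate points and suppose no $p_j$ lies on a face. Let $P$ and $B$ be as in the proof of (1.5).

**Linear systems 4.1.** Version 2 of [L, 1.8] concerns the system $\Sigma$ of pullbacks of hyperplanes under $\phi$, that is, the hypersurfaces
$$\sum_i a_i\prod_{k\neq i}x^k=0.$$
Such a hypersurface contains $p_j$ exactly when $\sum_i a_i/p^i_j=0$. So the number of independent conditions that the $p_j$ impose on $\Sigma$ is the rank of $B$, which is one more than the dimension of the span of the $\phi(p_j)$. Suppose both sets are $Q$-apolar and this number is at most three. By (1.5) it equals two, and the $2n+2$ points lie on a rational normal curve.

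**Self-associated sets 4.2.** Version 3 assumes that $\{z_i,p_j\}$ is its own Gale transform. This means that $D+PE\,{}^t\!P=0$ for some invertible diagonal matrices $D,E$. Then $P$ is invertible and ${}^t\!PD^{-1}P=-E^{-1}$, so both sets are apolar for the form with matrix $D^{-1}$. By (1.5), the span of the $\phi(p_j)$ is never a plane, and it is a line precisely when the $2n+2$ points lie on a rational normal curve.
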